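\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Hl}[1]{H^{#1}_{(\infty)}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diam}{diam}

\title{The sharp restriction theorem in bounded-valued cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gersten, and then Petrosyan and Vankov, proved that the restriction map in $\ell^{\infty}$-cohomology is surjective under a dimension hypothesis on the group and a finiteness hypothesis on the subgroup. We extend their theorem to coarse embeddings and to arbitrary commutative rings, and show that without any finiteness hypothesis the image is still dense. For ambient groups of type $FP$, we give a necessary and sufficient condition for surjectivity, and prove that density for all subsets characterises the cohomological dimension. We also show that every hyperbolic group is metabolic in the sense of Gersten, and that a finitely generated group is hyperbolic if and only if its second real $\ell^{\infty}$-cohomology vanishes.
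\end{abstract}

\maketitle

\section{Introduction}

The bounded-valued cohomology, or $\ell^{\infty}$-cohomology, $\Hl{*}(G;V)$ of a group $G$ is computed from cochains that are bounded on each $G$-orbit of cells. Gersten showed that it detects hyperbolicity of finitely presented groups, and that in dimension two, under suitable finiteness assumptions, restriction to a subgroup is onto \cite{Ger96a}. These two facts explain his theorem that finitely presented subgroups of two-dimensional hyperbolic groups are hyperbolic \cite{Ger96b}. The strongest form of the restriction theorem known to us is \cite[Theorem 1.3]{PV24}.

\begin{theorem}[Petrosyan--Vankov]\label{thm:PV}
Let $\Z\subseteq R\subseteq\Q$ be a ring and let $H\leq G$ be groups, with $\cd_R G=n<\infty$ and $H$ of type $FP_n(R)$. For each normed $R$-module $V$, restriction maps $\Hl{n}(G;V)$ onto $\Hl{n}(H;V)$.
\end{theorem}

The purpose of this paper is to determine what each of these hypotheses does. To this end, we topologise $\Hl{n}(H;V)$. A basic neighbourhood of zero consists of the classes that can be represented by a cocycle vanishing on a given Rips complex of $H$. This topology and our conventions on normed modules are described in Section \ref{sec:prelim}. Throughout, $R$ is any non-zero commutative ring with unit and $n\geq 1$. Here is our main theorem.

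\begin{theorem}\label{thm:main}
Let $G$ be a group with $\cd_R G\leq n$ and let $f:H\to G$ be a coarse embedding of an arbitrary group $H$. For a normed $R$-module $V$, consider
$$f^*:\Hl{n}(G;V)\to \Hl{n}(H;V).$$
\begin{enumerate}[label=(\roman*)]
\item\label{main1} The image of $f^*$ is always dense.
\item\label{main2} If $\Hl{n}(H;V)$ is discrete, then $f^*$ is surjective. This holds for all $V$ when $H$ is of type $FP_n(R)$, and more generally when $H$ is countable and $H^n(H;-)$ commutes with direct sums of $RH$-modules.
\item\label{main3} If $G$ is of type $FP_n(R)$, then $f^*$ is surjective for all $V$ if and only if $\Hl{n}(H;V)$ is discrete for all $V$.
\end{enumerate}
\end{theorem}

\noindent Inclusions of subgroups are coarse embeddings, so \ref{main2} contains Theorem \ref{thm:PV}. The criterion in \ref{main3} mentions neither $G$ nor $f$. Theorem \ref{thm:banach} gives a criterion of the same kind for one fixed Banach space $V$, again for arbitrary $H$. When $H$ has the finiteness property one degree lower, the answer is simpler, and the hypothesis of Theorem \ref{thm:PV} turns out to be necessary.

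\begin{theorem}\label{thm:FP}
Let $G$ be of type $FP_n(R)$ with $\cd_R G\leq n$, let $H$ be of type $FP_{n-1}(R)$, and let $f:H\to G$ be a coarse embedding. The following are equivalent:
\begin{enumerate}[label=(\arabic*), nosep]
\item $H$ is of type $FP_n(R)$;
\item $f^*:\Hl{n}(G;V)\to \Hl{n}(H;V)$ is surjective for all normed $R$-modules $V$.
\end{enumerate}
If $R$ is a subring of $\R$, they are also equivalent to:
\begin{enumerate}[label=(\arabic*), nosep, start=3]
\item $f^*:\Hl{n}(G;\R)\to \Hl{n}(H;\R)$ is surjective.
\end{enumerate}
\end{theorem}

\noindent For $n=2$, this covers every finitely generated subgroup of $G$.

We turn to the hypothesis on the dimension. Bounded-valued cohomology makes sense for any subset of a group, and Theorem \ref{thm:main}\ref{main1} holds in that generality. In this form it has a converse.

\begin{theorem}\label{thm:dim}
Let $R$ be countable and let $G$ be of type $FP(R)$. Then $\cd_R G\leq n$ if and only if the restriction $\Hl{n}(G;V)\to \Hl{n}(Y;V)$ has dense image for every non-empty subset $Y\subseteq G$ and every normed $R$-module $V$.
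\end{theorem}

\noindent This is a large-scale counterpart of the classical description of the cohomological dimension of a compactum by surjectivity of restriction to closed subsets \cite[Theorem 1.1]{Dra05}. It was observed in \cite[Section 3]{PV24}, by means of an example, that Theorem \ref{thm:PV} can fail below the top degree. Once subsets are allowed, it fails for every group of type $FP(R)$ in every positive degree below the top one. For a fixed embedding, the positive degrees in which surjectivity holds form a half-line, if there are any.

\begin{theorem}\label{thm:degrees}
Let $R$ be countable, let $f:H\to G$ be a coarse embedding of countable groups, and let $k\geq1$. Suppose $f^*$ is surjective in degree $k$ for all normed $R$-modules. Then the same is true in every degree greater than $k$. If moreover $H$ is of type $FP_{k-1}(R)$ and $G$ is of type $FP_m(R)$, then $H$ is of type $FP_m(R)$.
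\end{theorem}

To apply these results to hyperbolic groups over any ring, we need a vanishing theorem for general coefficients. Mineyev proved that $\Hl{k}(G;V)=0$ for $k\geq 2$ when $G$ is hyperbolic and $V$ is a normed vector space over $\Q$ or $\R$ \cite{Min00}. Gersten calls $G$ {\it metabolic} if $\Hl{2}(G;V)=0$ for every normed abelian group $V$ \cite{Ger98}. This stronger property is known for surface groups, by work of Gersten, and for hyperbolic limit groups \cite{Dah04}. We have not found the general case in the literature, and we prove it here.

\begin{theorem}\label{thm:hyp}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}[label=(\arabic*), nosep]
\item $G$ is hyperbolic;
\item $\Hl{k}(G;V)=0$ for all $k\geq2$ and all normed abelian groups $V$;
\item $\Hl{2}(G;V)=0$ for all normed $R$-modules $V$;
\item $\Hl{2}(G;\R)=0$.
\end{enumerate}
In particular, every hyperbolic group is metabolic.
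\end{theorem}

\noindent Earlier versions of (4)$\Rightarrow$(1) are stated for coefficients $\ell^{\infty}(\N,\R)$ and assume finite presentability \cite{Ger96a}, type $FP_2(\Q)$ \cite[Section 4]{PV24}, or, for general geodesic spaces, a finite homological isoperimetric function \cite{MPSV24}.

\begin{cor}\label{cor:dim2}
Let $H$ be a finitely generated group that coarsely embeds into a hyperbolic group $G$ with $\cd_R G\leq 2$. Then $H$ is hyperbolic precisely when it is of type $FP_2(R)$.
\end{cor}

\noindent For subgroups, this is a theorem of Bader, Kropholler and Vankov \cite{BKV25}, which followed \cite{Ger96b, AMP21, PV24}. For coarse embeddings, Kropholler and Pengitore proved that $H$ is hyperbolic when it is finitely presented and $G$ has geometric dimension two \cite{KP20}. Both \cite{BKV25} and \cite{KP20} proceed by comparing top-dimensional filling functions.

\subsection{Outline of the proofs}
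In \cite{Ger96a} and \cite{PV24}, cocycles are extended using an $H$-equivariant retraction between modules of cycles, which is bounded because its target is finitely generated. We use instead a $G$-equivariant operator that turns every $n$-cochain on $G$ into a cocycle. Given a cocycle on a subset, we spread it over a neighbourhood, extend by zero and apply this operator. On simplices of a prescribed size, the result agrees with the original cocycle. The subset needs no structure for this. Working non-equivariantly with a truncated resolution is in the spirit of Margolis' coarse cohomological dimension \cite{Mar24}.

The converses come from choosing suitable coefficients. For Theorem \ref{thm:main}\ref{main3} we use direct sums, as in the finiteness criteria of Brown and Strebel \cite{Bro75, Str76}. For Theorems \ref{thm:dim} and \ref{thm:degrees} we use the module of boundaries with a filling norm, a device that goes back to Gersten. To prove that hyperbolic groups are metabolic, we build a combing in which the paths to adjacent vertices differ in a bounded number of steps. It is obtained from nested coloured covers of the kind used by Buyalo \cite{Buy06} and by Lang and Schlichenmaier \cite{LS05} to embed spaces into products of trees.

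\section{Preliminary results}\label{sec:prelim}

For cohomological dimension and finiteness properties we follow \cite[Chapter VIII]{Bro82}.

A {\it norm} on an abelian group $V$ is a function $\|\cdot\|:V\to[0,\infty)$ that vanishes only at $0$, is symmetric, and satisfies the triangle inequality. A {\it normed $R$-module} is an $R$-module with a norm such that multiplication by each scalar takes bounded sets to bounded sets. For $R=\Z$, these are exactly the normed $\Z$-modules of \cite{PV24}. For other subrings of $\Q$, our class contains theirs, which is defined by $\|av\|\leq|a|\|v\|$.

A {\it space} will mean a non-empty subset $Y$ of a group $\Gamma$. A {\it scale} is a finite subset $S\subseteq \Gamma$ containing $1$. A {\it $k$-simplex} of $Y$ is a tuple $(y_0,\dots,y_k)\in Y^{k+1}$, and it is {\it $S$-small} if $y_i^{-1}y_j\in S$ for all $i,j$. Let $C_k(Y)$ be the free $R$-module on the $k$-simplices, and $C_k^S(Y)$ the submodule spanned by the $S$-small ones. With the usual boundary map $\partial$ and with $C_{-1}(Y)=R$, the complex $C_*(Y)$ is contractible, by coning from any point. So for $k\geq0$ the $k$-cycles and the $k$-boundaries form the same module, denoted $B_k(Y)$.

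When $\Gamma$ is countable, we fix a left-invariant integer-valued metric on it with finite balls, taking a word metric if $\Gamma$ is finitely generated, and write $|x|=d(1,x)$. It then suffices to use balls as scales. We call a simplex {\it $r$-small} if its diameter is at most $r$, and write $C^r_k(Y)$ accordingly.

\begin{definition}
Let $V$ be a normed $R$-module. An $R$-linear map $\alpha:C_k(Y)\to V$ is {\it bounded-valued} if, for every scale $S$, it is bounded on the set of $S$-small simplices. For $k\geq 0$, these maps form a cochain complex with coboundary $\alpha\mapsto\alpha\partial$, whose cohomology is denoted $\Hl{*}(Y;V)$.

Let $F_S\subseteq \Hl{k}(Y;V)$ consist of the classes having a representative that vanishes on $C_k^S(Y)$. We give $\Hl{k}(Y;V)$ the group topology in which the submodules $F_S$ form a basis of neighbourhoods of zero.
\end{definition}

\noindent Thus $\Hl{k}(Y;V)$ is discrete when $F_S=0$ for some $S$. It depends on $V$ only as a normed abelian group. For graphs, this cochain complex is Elek's \cite{Ele98}. When $Y=G$ is a group, $C_*(G)$ is the standard free $RG$-resolution and its $S$-small $k$-simplices form finitely many orbits. Sending $\alpha$ to $c\mapsto(g\mapsto\alpha(g^{-1}c))$ therefore identifies bounded-valued cochains with $RG$-maps $C_k(G)\to\ell^{\infty}(G,V)$. We recover $\Hl{*}(G;V)=H^*(G;\ell^{\infty}(G,V))$, as in \cite[Section 3]{PV24}.

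A map of spaces is {\it controlled} if for every scale $S$ there is a scale $T$ such that $S$-small pairs have $T$-small images. It is a {\it coarse embedding} if, in addition, for every $T$ there is an $S$ such that all pairs with $T$-small image are $S$-small. Controlled maps induce continuous homomorphisms on $\Hl{*}$. Two controlled maps $f,f'$ are {\it close} if the pairs $(fy,f'y)$ are all $T$-small for one scale $T$. Close maps induce the same homomorphism, because of the chain homotopy
\begin{equation}\label{eq:prism}
(y_0,\dots,y_k)\mapsto\sum_{i=0}^k(-1)^i(fy_0,\dots,fy_i,f'y_i,\dots,f'y_k).
\end{equation}

\begin{rmk}\label{rmk:subsets}
If $f:H\to G$ is a coarse embedding, any section $f(H)\to H$ is a controlled inverse of $H\to f(H)$ up to closeness. So $\Hl{*}(f(H);V)\cong\Hl{*}(H;V)$ as topological groups, and $f^*$ becomes restriction to the subset $f(H)$. Also, $f$ has finite fibres, so $H$ is countable if $G$ is.

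For spaces $Y\subseteq X$, bounded-valued cochains on $Y$ extend by zero to $X$, so coboundaries extend to coboundaries. Hence the class of a cocycle $\alpha$ on $Y$ lies in the image of restriction if and only if $\alpha$ itself extends to a bounded-valued cocycle on $X$. It lies in the closure of the image if and only if, for each $S$, some bounded-valued cocycle on $X$ agrees with $\alpha$ on the $S$-small simplices of $Y$.
\end{rmk}

We will often use the following observation. Let $e:C_k(G)\to C_l(G)$ be an $RG$-map. As $\sigma$ ranges over the $S$-small simplices, the pairs $(\sigma,e\sigma)$ fall into finitely many $G$-orbits. So the chains $e\sigma$ consist of boundedly many uniformly small simplices, lying uniformly near $\sigma$, with coefficients in a finite set. In particular, $\alpha e$ is bounded-valued whenever $\alpha$ is.

\begin{lemma}\label{lem:tD}
Let $G$ be of type $FP_n(R)$. There are a number $r_0$, an augmentation-preserving $RG$-chain map $t:C_*(G)\to C_*(G)$ and an $RG$-homotopy $D$ such that
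$$1-t=\partial D+D\partial,\qquad t(C_k(G))\subseteq C^{r_0}_k(G)\ \text{ for }0\leq k\leq n.$$
\end{lemma}

\begin{proof}
Take a projective resolution $P_*$ that is finitely generated up to degree $n$, and let $t$ be a composite of comparison maps $C_*(G)\to P_*\to C_*(G)$. Every finitely generated $RG$-submodule of $C_k(G)$ lies in some $C_k^r(G)$.
\end{proof}

A subset $Y$ of a countable group is {\it essentially acyclic in degree $k$} if for every $r$ there is an $s$ with $B_k(Y)\cap C_k^r(Y)\subseteq\partial C^s_{k+1}(Y)$. By \eqref{eq:prism}, a group has this property if and only if its image under a coarse embedding does. The next lemma is one step of Brown's criterion \cite{Bro87}.

\begin{lemma}[Brown]\label{lem:brown}
If a countable group $H$ is of type $FP_{n-1}(R)$ and essentially acyclic in degree $n-1$, then it is of type $FP_n(R)$.
\end{lemma}

\begin{proof}
Let $P_*$ be an augmented projective resolution, finitely generated up to degree $n-1$. Choose comparison maps $a:C_*(H)\to P_*$ and $b:P_*\to C_*(H)$, and write $1-ab=\partial E+E\partial$. Let $Z=\ker(P_{n-1}\to P_{n-2})$. Since $b(P_{n-1})\subseteq C^r_{n-1}(H)$ for some $r$, we have $b(Z)\subseteq\partial C_n^s(H)$ for some $s$. Each $z\in Z$ equals $abz+\partial Ez$. Therefore $Z=\partial a(C_n^s(H))+\partial E(P_{n-1})$, which is finitely generated.
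\end{proof}

\section{Restriction in the top degree}\label{sec:top}

We begin with an extension theorem that has no finiteness assumptions.

\begin{theorem}\label{thm:extend}
Let $\cd_R G\leq n$, let $Y\subseteq G$ be non-empty, and let $S$ be a scale. To every bounded-valued cocycle $\alpha:C_n(Y)\to V$ one can assign, linearly, a bounded-valued cocycle $E_S\alpha:C_n(G)\to V$ that agrees with $\alpha$ on $C_n^S(Y)$. Hence $\Hl{n}(G;V)\to\Hl{n}(Y;V)$ has dense image.
\end{theorem}

\begin{proof}
The $RG$-module $B_{n-1}(G)$ is projective \cite[VIII.2.1]{Bro82}. Composing $\partial:C_n(G)\to B_{n-1}(G)$ with a section gives an $RG$-map $q:C_n(G)\to C_n(G)$ with
\begin{equation}\label{eq:q}
\partial q=\partial,\qquad q\partial=0.
\end{equation}
Choose a finite set $T\ni1$ containing all vertices of $q\sigma$, for each of the finitely many $S$-small $n$-simplices $\sigma$ with first vertex $1$. By equivariance, $q(C_n^S(Y))\subseteq C_n(YT)$. Choose $p:YT\to Y$ which is the identity on $Y$ and satisfies $x\in p(x)T$ for all $x$. This map is controlled, since $p(x)^{-1}p(x')\in Tx^{-1}x'T^{-1}$.

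Define $\hat\alpha:C_n(G)\to V$ by $\hat\alpha(\sigma)=\alpha(p\sigma)$ if $\sigma$ is a simplex of $YT$, and by $\hat\alpha(\sigma)=0$ for all other simplices. It is bounded-valued, and hence so is
$$E_S\alpha:=\hat\alpha q.$$
By \eqref{eq:q}, $E_S\alpha$ is a cocycle. Let $\sigma$ be an $S$-small $n$-simplex of $Y$. Then $q\sigma-\sigma$ is a cycle in $C_n(YT)$. Its image $pq\sigma-\sigma$ is a cycle in $C_n(Y)$, hence a boundary there. We conclude that $E_S\alpha(\sigma)=\alpha(pq\sigma)=\alpha(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:discrete}
Suppose $H$ is of type $FP_n(R)$, or more generally that $H$ is countable and $H^n(H;-)$ commutes with direct sums of $RH$-modules. Then $\Hl{n}(H;V)$ is discrete for every normed $R$-module $V$.
\end{lemma}

\begin{proof}
The first hypothesis implies the second, as one sees by computing $H^n$ from a projective resolution that is finitely generated up to degree $n$. Suppose $\Hl{n}(H;V)$ is not discrete. For each $r\geq1$, choose a bounded-valued cocycle $\alpha_r$ that vanishes on $C_n^r(H)$ and has non-zero class. The corresponding $RH$-map $C_n(H)\to M=\ell^{\infty}(H,V)$ also vanishes on $C_n^r(H)$. These maps are therefore the components of a cocycle with values in $\bigoplus_r M$. Its class has infinitely many non-zero components, so it does not come from $\bigoplus_rH^n(H;M)$.
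\end{proof}

Given normed $R$-modules $V_1,V_2,\dots$, we equip $\bigoplus_iV_i$ with the norm
$$\|v\|=\sum_{i\,:\,v_i\neq0}(i+\|v_i\|).$$
A subset is bounded if and only if it lies in a finite partial sum and has bounded projections to the summands. In particular, $\bigoplus_iV_i$ is a normed $R$-module.

\begin{prop}\label{prop:sums}
For a non-empty subset $Y$ of a countable group, the following are equivalent:
\begin{enumerate}[label=(\alph*), nosep]
\item $\Hl{n}(Y;V)$ is discrete for every normed $R$-module $V$;
\item for every sequence $(V_i)$, each class in $\Hl{n}(Y;\bigoplus_iV_i)$ has a representative with values in a finite partial sum.
\end{enumerate}
They imply that $Y$ is essentially acyclic in degree $n-1$.
\end{prop}

\begin{proof}
Assume (a), and choose $r$ with $F_r=0$ for the coefficients $\bigoplus_iV_i$. A bounded-valued cocycle $\alpha$ maps $C_n^r(Y)$ into a finite partial sum. Let $\alpha'$ be the projection of $\alpha$ to that partial sum. The class of $\alpha-\alpha'$ lies in $F_r$, so it is zero. This gives (b).

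If (a) fails for $V$, choose cocycles $\alpha_r$ as in the previous proof. They are the components of a bounded-valued cocycle with values in $\bigoplus_rV$. All components of its class are non-zero, so (b) fails.

Finally, assume (b). Let $V_i=B_{n-1}(Y)/\partial C_n^i(Y)$, with every non-zero element given norm $1$. Let $\alpha(c)$ be the sequence of images of $\partial c$ in the modules $V_i$. On an $r$-small simplex, the components of $\alpha$ with $i\geq r$ vanish. So $\alpha$ is a bounded-valued cocycle with values in $\bigoplus_iV_i$. By (b), $\alpha=\alpha'+\gamma\partial$, where $\gamma$ is bounded-valued and $\alpha'$ takes values in a finite partial sum. Given $r$, choose $s$ so large that the $s$-th component of $\alpha'$ is zero and that of $\gamma$ vanishes on $C^r_{n-1}(Y)$. If $z=\partial c\in C^r_{n-1}(Y)$, then $\alpha(c)=\alpha'(c)+\gamma(z)$ has zero $s$-th component. That is, $z\in\partial C_n^s(Y)$.
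\end{proof}

The next statement needs no assumption on the dimension of $G$.

\begin{cor}\label{cor:necessary}
Let $G$ be of type $FP_n(R)$ and let $f:H\to G$ be a coarse embedding such that $f^*$ is surjective in degree $n$ for all normed $R$-modules. Then $\Hl{n}(H;V)$ is discrete for all $V$. If $H$ is of type $FP_{n-1}(R)$, then it is of type $FP_n(R)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:discrete}, $G$ satisfies condition (b) of Proposition \ref{prop:sums}. By surjectivity, so does $H$. Now apply Proposition \ref{prop:sums} and Lemma \ref{lem:brown}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \ref{main1} follows from Theorem \ref{thm:extend} and Remark \ref{rmk:subsets}. Part \ref{main2} follows from \ref{main1} and Lemma \ref{lem:discrete}. Part \ref{main3} follows from \ref{main2} and Corollary \ref{cor:necessary}.
\end{proof}

\begin{rmk}
Part \ref{main2} applies to finitely generated groups that are far from type $FP_n(R)$. For instance, let $K$ be any countable group with $\cd_R K\leq2$, and let $H=K*\Z^n$ with $n\geq3$. Then $H^n(H;-)\cong H^n(\Z^n;-)$ commutes with direct sums. One may take for $K$ the kernel of the map $\mathbb F_2\times \mathbb F_2\to\Z$ sending each generator to $1$, which is finitely generated but not of type $FP_2(R)$.
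\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
The equivalence of (1) and (2) follows from Theorem \ref{thm:main}\ref{main2} and Corollary \ref{cor:necessary}. Let $R\subseteq\R$. Clearly (2) implies (3). Suppose that (1) fails; we construct a real cocycle on $Y=f(H)$ that does not extend.

By Lemma \ref{lem:brown}, there are $r$ and chains $c_j\in C_n(Y)$ such that $z_j=\partial c_j$ lies in $C^r_{n-1}(Y)$ but not in $\partial C_n^j(Y)$. Take $t$ and $D$ from Lemma \ref{lem:tD} and $q$ from \eqref{eq:q}, and set
$$c'_j=tqc_j+Dz_j\in C_n(G).$$
Then $\partial c'_j=tz_j+\partial Dz_j=z_j$, and all the chains $c_j'$ lie in $C_n^{r_1}(G)$ for a single $r_1$. The chains $Dz_j$ are supported in a fixed neighbourhood of $Y$. If the same were true of infinitely many of the chains $tqc_j$, a nearest-point projection to $Y$ would turn the corresponding $c'_j$ into fillings of $z_j$ in $C_n^s(Y)$, for a fixed $s$. This contradicts the choice of $z_j$. So for large $j$ we can pick a simplex $\tau_j$ occurring in $tqc_j$, in such a way that $d(\tau_j,Y)\to\infty$.

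For $c\in C_n(Y)$, let $\alpha_j(c)\in\R$ be the coefficient of $\tau_j$ in $tqc$. Then $\alpha_j(c_j)\neq0$, and $\alpha_j$ is a cocycle by \eqref{eq:q}. Since $tq$ is an $RG$-map, $\alpha_j$ is bounded-valued, and for each $m$ all but finitely many $\alpha_j$ vanish on $C_n^m(Y)$. Thus $\alpha=\sum_j\lambda_j\alpha_j$ is a bounded-valued cocycle for any real numbers $\lambda_j$. After passing to a subsequence, $\alpha_l(c_j)=0$ for $l>j$. We can then choose the $\lambda_j$ one after another so that
$$|\alpha(c_j)|>j\,|c'_j|_1\qquad\text{for all }j,$$
where $|\cdot|_1$ is the $\ell^1$-norm. If $\alpha$ extended to a bounded-valued cocycle $\beta$ on $G$, we would have $|\alpha(c_j)|=|\beta(c'_j)|\leq K|c'_j|_1$, where $K$ bounds $\beta$ on $r_1$-small simplices. This is impossible, so (3) fails by Remark \ref{rmk:subsets}.
\end{proof}

We finish the section with the criterion for a single real Banach space $V$. On a subset of a countable group, let $|\alpha|_r$ be the supremum of $\|\alpha(\sigma)\|$ over the $r$-small simplices. With these seminorms, the bounded-valued cochains of a given degree form a Fr\'echet space, and the cocycles form a closed subspace. Limits below are taken in this sense.

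\begin{theorem}\label{thm:banach}
Let $V$ be a real Banach space, let $G$ be a countable group with $\cd_{\Q}G\leq n$, and let $f:H\to G$ be a coarse embedding. Consider the following condition on $V$-valued cochains of $H$.
\begin{itemize}
\item[$(\dagger)$] For every $m$ there is an $r$ such that each bounded-valued $n$-cocycle $\alpha$ with $|\alpha|_r=0$ is a limit of coboundaries $\gamma_i\partial$, with $\gamma_i$ bounded-valued and $|\gamma_i|_m\to0$.
\end{itemize}
If $(\dagger)$ holds, then $f^*:\Hl{n}(G;V)\to\Hl{n}(H;V)$ is surjective. The converse is true when $G$ is of type $FP_n(\Q)$.
\end{theorem}

\begin{proof}
Take $R=\Q$. The fibres of $f$ have bounded cardinality. Replacing $G$ by its product with a finite group, we may assume that $f$ is injective, and identify $H$ with $Y=f(H)$. The operators $E_r$ of Theorem \ref{thm:extend} are continuous by their construction.

Assume $(\dagger)$, and let $r_m$ be the number it provides for $m$. Starting with any bounded-valued cocycle $\alpha_1$ on $Y$, we define $\beta_m$, $\gamma_m$ and $\alpha_{m+1}$ inductively. Put $\beta_m=E_{r_m}\alpha_m$. Applying $(\dagger)$ to $\alpha_m-\beta_m|_Y$, we can write
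$$\alpha_m=\beta_m|_Y+\gamma_m\partial+\alpha_{m+1},$$
where $|\gamma_m|_m$, $|\alpha_{m+1}|_m$ and $|E_{r_{m+1}}\alpha_{m+1}|_m$ are at most $2^{-m}$. Then $\beta=\sum\beta_m$ and $\gamma=\sum\gamma_m$ converge, and $\alpha_1=\beta|_Y+\gamma\partial$.

For the converse, take $t$ and $r_0$ from Lemma \ref{lem:tD}. Every bounded-valued $n$-cocycle $\beta$ on $G$ is cohomologous to $\beta t$. So the continuous linear map $(\beta,\gamma)\mapsto(\beta t)|_Y+\gamma\partial$ is onto the space of bounded-valued $n$-cocycles on $Y$. By the open mapping theorem, given $m$, the image of $\{|\beta|_{r_0}<1,\ |\gamma|_m<1\}$ contains $\{|\alpha|_r<\varepsilon\}$ for some $r$ and $\varepsilon>0$. If $|\alpha|_r=0$, applying this to $i\alpha$ gives $\alpha=(\beta_it)|_Y+\gamma_i\partial$ with $|\beta_i|_{r_0},|\gamma_i|_m<1/i$. Since $t$ is an $RG$-map sending $C_n(G)$ into $C_n^{r_0}(G)$, the cocycles $\beta_it$ tend to zero in every seminorm.
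\end{proof}

\section{Restriction in lower degrees}\label{sec:lower}

In this section, the ring $R$ and all groups are countable. Fix an integer-valued norm $|\cdot|$ with finite balls on the additive group of $R$, for example a word length in which the $i$-th non-zero element has weight $i$. For a space $Y$ and $k\geq1$, define norms on $C_k(Y)$ and $B_{k-1}(Y)$ by
$$\Big\|\sum_\sigma a_\sigma\sigma\Big\|=\sum_\sigma|a_\sigma|(1+\diam\sigma),\qquad \|z\|_{\rm fill}=\min\{\|c\| : \partial c=z\}.$$
A set of chains is bounded exactly when its members have boundedly many simplices, of bounded diameter, with coefficients in a finite set. The bounded sets of $B_{k-1}(Y)$ are the images of those of $C_k(Y)$. So both are normed $R$-modules. When $B_{k-1}(Y)$ is used as a coefficient module, it always carries the filling norm. The boundary map is then a bounded-valued cocycle
$$u_k=\partial:C_k(Y)\to B_{k-1}(Y).$$

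\begin{lemma}\label{lem:universal}
Let $k\geq1$.
\begin{enumerate}[label=(\alph*), nosep]
\item Every bounded-valued cocycle $\alpha:C_k(Y)\to V$ equals $\bar\alpha u_k$ for a linear map $\bar\alpha:B_{k-1}(Y)\to V$ taking bounded sets to bounded sets.
\item Every $z\in B_k(Y)$ satisfies $\|z\|_{\rm fill}\leq\|z\|(1+\|z\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocycle $\alpha$ vanishes on $\ker u_k=B_k(Y)$, and it is bounded on bounded sets of chains by their description above. This gives (a).

For (b), we split $z$ into connected pieces, as in \cite{FMP18} and \cite{BKV25}. Call two simplices of $z$ adjacent if they share a vertex, and write $z=\sum z_i$ according to the connected components. As $k\geq1$, simplices in different components have no common face, so each $z_i$ is a cycle. The vertex set of $z_i$ has diameter at most $\|z\|$. The cone on $z_i$ from one of its vertices is therefore a filling of norm at most $\|z_i\|(1+\|z\|)$. Now sum over $i$.
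\end{proof}

Part (b) allows us to pass from one degree to the next. We write $C_k^{\infty}(Y)=C_k(Y)$.

\begin{prop}\label{prop:shift}
Let $Y\subseteq X$ be spaces, $k\geq1$ and $r\in\N\cup\{\infty\}$. Let $\beta:C_k(X)\to B_{k-1}(Y)$ be a bounded-valued cocycle that agrees with $u_k$ on $C_k^r(Y)$. Then there is a bounded-valued map $\phi:C_k(X)\to C_k(Y)$ which is the identity on $C_k^r(Y)$ and satisfies $\partial\phi=\beta$. Moreover, $\phi\partial:C_{k+1}(X)\to B_k(Y)$ is a bounded-valued cocycle that agrees with $u_{k+1}$ on $C^r_{k+1}(Y)$.
\end{prop}

\begin{proof}
Let $\phi(\sigma)=\sigma$ for the $r$-small simplices of $Y$, and let $\phi(\sigma)$ be a filling of $\beta(\sigma)$ of least norm for all other simplices of $X$. This map has the stated properties. Since $\partial\phi\partial=\beta\partial=0$, the cocycle $\phi\partial$ takes values in $B_k(Y)$. It is bounded-valued for the norm of $C_k(Y)$, hence for the filling norm by Lemma \ref{lem:universal}(b). It agrees with $\partial$ on $C^r_{k+1}(Y)$ because faces of $r$-small simplices are $r$-small.
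\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
Let $Y=f(H)$. By Remark \ref{rmk:subsets}, $u_k$ extends to a bounded-valued cocycle on $G$. By Proposition \ref{prop:shift} with $r=\infty$, so does $u_j$ for each $j\geq k$. By Lemma \ref{lem:universal}(a), so does every bounded-valued $j$-cocycle on $Y$. For the last claim, apply Corollary \ref{cor:necessary} in degrees $k,k+1,\dots,m$ in turn.
\end{proof}

The same argument applies to vanishing.

\begin{lemma}\label{lem:vanish}
Let $k\geq1$. If $u_k$ is the coboundary of a bounded-valued cochain, then $\Hl{j}(Y;V)=0$ for all $j\geq k$ and all normed $R$-modules $V$.
\end{lemma}

\begin{proof}
Write $u_k=\gamma\partial$. Using fillings of least norm, lift $\gamma$ to a bounded-valued map $\psi:C_{k-1}(Y)\to C_k(Y)$, so that $\partial\psi\partial=\partial$. Then $1-\psi\partial$ maps $C_k(Y)$ to $B_k(Y)$. It is bounded-valued by Lemma \ref{lem:universal}(b), and its coboundary is $u_{k+1}$. Induction and Lemma \ref{lem:universal}(a) finish the proof.
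\end{proof}

We now construct subsets from which cocycles cannot be extended. They are unions of thickened spheres placed far apart. Dispersed families play a similar role in Dranishnikov's work on asymptotic dimension \cite{Dra09}.

\begin{prop}\label{prop:spheres}
Let $d\geq2$, and let $G$ be of type $FP_d(R)$ with $H^d(G;RG)\neq0$. There is a non-empty subset $Y\subseteq G$ such that, for every $1\leq k<d$, the image of
$$\Hl{k}(G;B_{k-1}(Y))\to\Hl{k}(Y;B_{k-1}(Y))$$
is not dense.
\end{prop}

\begin{proof}
Call an $R$-linear map $C_l(G)\to R$ {\it local} if, for each $m$, it is non-zero on only finitely many $m$-small simplices. Taking the coefficient of $1$ identifies $\mathrm{Hom}_{RG}(C_l(G),RG)$ with the local cochains. In particular, precomposition with an $RG$-map preserves locality. By hypothesis, there is a local $d$-cocycle $\omega$ with no local primitive, and $G$ is infinite.

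Apply Lemma \ref{lem:tD} in degrees up to $d$ to obtain $t$, $D$ and $r=r_0$. Choose $r'\geq r$ with $D(C^r_{d-1}(G))\subseteq C_d^{r'}(G)$. Choose $g_1,g_2,\dots\in G$ such that $g_i$ and $g_j$ are at distance at least $i+j+r$ for $i\neq j$, and set
$$A_j=\{x\in G: j\leq|x|\leq j+r\},\qquad Y=\bigcup_{j\geq1}g_jA_j.$$
Each $g_j$ is at distance at least $j$ from $Y$.

Suppose the image is dense for some $1\leq k<d$. Then a bounded-valued cocycle on $G$ agrees with $u_k$ on $C_k^r(Y)$. Applying Proposition \ref{prop:shift} repeatedly, we obtain bounded-valued maps $\phi_l:C_l(G)\to C_l(Y)$, for $l=d-1$ and $l=d$, such that $\partial\phi_d=\phi_{d-1}\partial$ and $\phi_{d-1}$ is the identity on $C^r_{d-1}(Y)$. Since $\phi_d$ is bounded-valued, there is an $s\geq r$ with
$$\phi_d(C_d^{r'}(G))\subseteq C_d^s(Y).$$
Fix $j$ so large that every $s$-small simplex on which $\omega$ is non-zero lies in $\{|x|<j\}$. Replace $Y$ by $g_j^{-1}Y$ and $\phi_l$ by $g_j^{-1}\phi_lg_j$, leaving $\omega$ unchanged. This preserves the properties of the maps $\phi_l$, and now
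$$A_j\subseteq Y\subseteq\{|x|\geq j\}.$$

As $C_*(G)$ is contractible, $\omega=\eta\partial$ for some $R$-linear map $\eta$. Let $\mu=\eta\phi_{d-1}$. Then $\mu=\eta$ on $C^r_{d-1}(A_j)$, and $\mu\partial=\omega\phi_d$ vanishes on $C_d^{r'}(G)$. Hence $\mu t\partial=\mu\partial t=0$, so that $\mu t=\theta\partial$ for some $R$-linear map $\theta$. On $C^r_{d-1}(G)$ we have $\mu\partial D=0$, and therefore
$$\mu=\mu t+\mu\partial D+\mu D\partial=(\theta+\mu D)\partial.$$
It follows that $\eta_1=\eta-(\theta+\mu D)\partial$ is a primitive of $\omega$ which vanishes on $C^r_{d-1}(A_j)$.

Let $\eta_2$ agree with $\eta_1$ on the simplices of the ball $\Omega=\{|x|\leq j+r\}$ and vanish on all others. We claim that $\eta_2(\partial\sigma)=\omega(\sigma)$ for every $r$-small $d$-simplex $\sigma$. This is clear if $\sigma$ lies in $\Omega$. Otherwise, all vertices of $\sigma$ have length greater than $j$. Then $\omega(\sigma)=0$, and every face of $\sigma$ lying in $\Omega$ lies in $A_j$, so $\eta_2(\partial\sigma)=0$ as well.

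The claim gives $\omega t=\eta_2\partial t=\eta_2t\partial$. Thus
$$\omega=\omega t+\omega D\partial=(\eta_2t+\omega D)\partial.$$
Both $\eta_2t$ and $\omega D$ are local, which contradicts the choice of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $\cd_RG\leq n$, apply Theorem \ref{thm:extend}. Suppose $d=\cd_RG>n$. As $G$ is of type $FP(R)$, the non-zero functor $H^d(G;-)$ is right exact and commutes with direct sums. So $H^d(G;RG)\neq0$, and Proposition \ref{prop:spheres} applies with $k=n$.
\end{proof}

\section{Hyperbolicity criteria}\label{sec:hyp}

Let $G$ be a finitely generated group, and write $(x|y)=\frac12(|x|+|y|-d(x,y))$ for the Gromov product. If $G$ is hyperbolic, there is an integer $\delta\geq1$ such that
\begin{equation}\label{eq:delta}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta\qquad\text{for all }x,y,z\in G.
\end{equation}
In the next proposition, chains have integer coefficients and carry the norm of Section \ref{sec:lower}.

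\begin{prop}\label{prop:combing}
If $G$ is hyperbolic, there are a constant $K$ and a map $\kappa:G\to C_1(G)$ such that, for all $x,y\in G$,
$$\partial\kappa(x)=(x)-(1),\qquad\|\kappa(x)-\kappa(y)\|\leq K\,d(x,y).$$
\end{prop}

\begin{proof}
Let $L=4\delta$, and let $\Lambda$ be the set of elements whose length is divisible by $L$. Since balls of a given radius have the same finite size, we can colour $\Lambda$ with finitely many colours, say $N$, so that distinct elements of the same colour are more than $8\delta$ apart. For $v\in\Lambda$, put
$$U(v)=\{x\in G:(x|v)=|v|\},\qquad \hat U(v)=\{x\in G:(x|v)\geq|v|-2\delta\}.$$
By a {\it string} we mean a finite sequence of distinct elements $w_0,\dots,w_m\in\Lambda$ of one colour, such that $\hat U(w_i)$ meets $\hat U(w_{i+1})$ for each $i<m$. Its {\it union} is $\bigcup_i\hat U(w_i)$.

\smallskip
\noindent{\it Step 1. If $v$ is a member of least length in a string, then all $x,x'$ in its union satisfy $(x|v)\geq|v|-3\delta$ and $(x|x')\geq|v|-4\delta$.}

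The second inequality follows from the first by \eqref{eq:delta}. We use induction on the number of members. Let $j=|v|$. Deleting the members of length $j$ breaks the string into shorter strings, possibly none, which we call blocks. Their members have length at least $j+4\delta$. By induction, any two points in the union of a block have Gromov product at least $j$. If a block is next to a member $v'$ of length $j$, its union meets $\hat U(v')$. So by \eqref{eq:delta}, every $x$ in its union satisfies $(x|v')\geq j-3\delta$.

Suppose there were two members $v',v''$ of length $j$. We may take them to be neighbours or separated by a single block. In either case, some $x$ satisfies $(x|v'),(x|v'')\geq j-3\delta$. Then $(v'|v'')\geq j-4\delta$, so $d(v',v'')\leq8\delta$, contrary to the choice of colouring. Hence $v$ is the only member of length $j$, every block is next to it, and the inequality follows.

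\smallskip
\noindent{\it Step 2. Enlarging the sets $U(v)$.}

Fix $v\in\Lambda$. Form a graph on the elements $w\in\Lambda$ of the same colour as $v$ with $|w|>|v|$, by joining $w$ and $w'$ when $\hat U(w)$ meets $\hat U(w')$. A {\it $v$-cluster} is the union of the sets $\hat U(w)$ over a connected component of this graph. Distinct $v$-clusters are disjoint. Any two points of a $v$-cluster lie in the union of a string whose members have length at least $|v|+4\delta$, so their Gromov product is at least $|v|$ by Step 1.

Let $W(v)$ be the union of $U(v)$ and all $v$-clusters that meet it. Each $v$-cluster is either contained in $W(v)$ or disjoint from it, and by \eqref{eq:delta},
\begin{equation}\label{eq:W}
(x|v)\geq|v|-\delta\qquad\text{for all }x\in W(v).
\end{equation}
Let $d(x,y)=1$, and say that $w\in\Lambda$ {\it separates} $x$ and $y$ if $W(w)$ contains exactly one of them. In that case $x,y\in\hat U(w)$, by \eqref{eq:W} and the inequality $|(x|w)-(y|w)|\leq1$. So for every shorter $v\in\Lambda$ of the same colour, $x$ and $y$ lie in one $v$-cluster, and $v$ does not separate them. Consequently, the elements separating $x$ and $y$ have at most $N$ different lengths.

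\smallskip
\noindent{\it Step 3. The combing.}

Enumerate $\Lambda$, and let $m(x)=\lfloor|x|/L\rfloor$. For $0\leq i\leq m(x)$, let $\pi_i(x)$ be the first $v\in\Lambda$ with $|v|=iL$ and $x\in W(v)$. Such a $v$ exists, since $x\in U(v)$ whenever $v$ lies on a geodesic from $1$ to $x$. Note that $\pi_0(x)=1$. Set $\pi_{m(x)+1}(x)=x$ and
$$\kappa(x)=\sum_{i=0}^{m(x)}\big(\pi_i(x),\pi_{i+1}(x)\big).$$
Then $\partial\kappa(x)=(x)-(1)$. For $i<m(x)$, \eqref{eq:delta} and \eqref{eq:W} give $(\pi_i(x)|\pi_{i+1}(x))\geq iL-2\delta$, so these two points are at most $L+4\delta=8\delta$ apart. By \eqref{eq:W}, also $d(\pi_{m(x)}(x),x)\leq L+2\delta$. So all simplices of $\kappa(x)$ are $8\delta$-small.

Let $d(x,y)=1$. If $i\leq\min\{m(x),m(y)\}$ and $\pi_i(x)\neq\pi_i(y)$, then an element of length $iL$ separates $x$ and $y$. By Step 2, this happens for at most $N$ values of $i$. As $|m(x)-m(y)|\leq1$, the chain $\kappa(x)-\kappa(y)$ is a signed sum of at most $4N+3$ simplices, each $8\delta$-small. This proves the estimate for adjacent points, and the triangle inequality gives it in general.
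\end{proof}

For the opposite direction, we use a standard feature of non-hyperbolic graphs. A {\it detour of radius $\rho\in\N$} is a closed edge path of length at most $24\rho$ in the Cayley graph, made of a geodesic through a vertex $o$ followed by a path whose vertices are all at distance at least $\rho$ from $o$.

\begin{lemma}\label{lem:detour}
If $G$ is not hyperbolic, it has detours of arbitrarily large radius.
\end{lemma}

\begin{proof}
Suppose all detours have radius at most $\rho_0$. All points in this proof are vertices. Let $p$ be a path in which every subpath has length at most three times the distance between its ends, and let $\gamma$ be a geodesic with the same ends as $p$.

Let $o\in\gamma$ be farthest from $p$, at distance $\rho$. On each side of $o$, follow $\gamma$ for distance $2\rho$, or to its end if that comes first, and join the point reached to a nearest point of $p$. These two connecting geodesics have length at most $\rho$ and stay at distance at least $\rho$ from $o$. Their ends on $p$ are at most $6\rho$ apart, so they bound a subpath of length at most $18\rho$. We have found a detour of radius $\rho$, and so $\gamma$ lies in the $\rho_0$-neighbourhood of $p$.

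Now split $p$ into two parts at any point $u$. Moving along $\gamma$, we find $a$ in the first part and $b$ in the second with $d(a,\gamma)\leq\rho_0$ and $d(a,b)\leq2\rho_0+1$. Hence $d(u,\gamma)\leq7\rho_0+3$.

Given a geodesic triangle with corners $x,y,z$, let $w\in[x,y]$ be nearest to $z$. For $a\in[z,w]$ and $b\in[x,y]$ we have $d(a,w)\leq d(a,b)$, and so $d(a,w)+d(w,b)\leq3d(a,b)$. We may therefore take $p$ to be $[z,w]\cup[w,x]$ or $[z,w]\cup[w,y]$. This shows that $[x,y]$ lies within $7\rho_0+3$ of the other two sides, so $G$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
(1)$\Rightarrow$(2): We work over $\Z$. Define $h:C_1(G)\to B_1(G)$ by $h(x,y)=(x,y)+\kappa(x)-\kappa(y)$. By Proposition \ref{prop:combing} and Lemma \ref{lem:universal}(b), $h$ is bounded-valued. It is the identity on cycles, so $h\partial=u_2$. Now apply Lemma \ref{lem:vanish}.

Clearly, (2) implies both (3) and (4).

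(3) or (4)$\Rightarrow$(1): We measure area with a pair of distance functions, as in \cite{Ger96a, Min02}, but assemble the measurements into a single cocycle, so that no filling function is needed. Let $\N=\{0,1,\dots\}$. In case (4), let $V=\R$ and $\langle a,b\rangle=ab$ for $a,b\in\N$. In case (3), let $V$ be the free $R$-module with basis $\{e_{il}\}_{i,l\in\N}$, normed by the number of non-zero coefficients, and let $\langle a,b\rangle=\sum_{i<a,\,l<b}e_{il}$. In both cases $\langle0,b\rangle=0$ and
\begin{equation}\label{eq:rect}
\|\langle a',b'\rangle-\langle a',b\rangle-\langle a,b'\rangle+\langle a,b\rangle\|=|a'-a|\,|b'-b|.
\end{equation}

Suppose $G$ is not hyperbolic. Choose detours $\ell_j$ of radii $\rho_j\to\infty$, where the geodesic part of $\ell_j$ starts at $x_j$ and has distinguished vertex $o_j$. After translating them, we may assume that the finite sets $\ell_j\cup\{g:d(g,o_j)\leq\rho_j\}$ are pairwise disjoint. Define $1$-Lipschitz functions and a $1$-cochain by
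$$a_j(g)=\max\{0,\rho_j-d(g,o_j)\},\qquad b_j(g)=d(g,x_j),$$
$$\theta(g,g')=\sum_j\big(\langle a_j(g),b_j(g')\rangle-\langle a_j(g),b_j(g)\rangle\big).$$
By \eqref{eq:rect}, the $j$-th term of $\theta\partial(g_0,g_1,g_2)$ has norm $|a_j(g_1)-a_j(g_0)|\,|b_j(g_2)-b_j(g_1)|$. The functions $a_j$ have disjoint supports, so at most two terms are non-zero. Thus the cocycle $\theta\partial$ has norm at most $2r^2$ on $r$-small simplices, and it is bounded-valued.

By hypothesis, $\theta\partial=\gamma\partial$ for a cochain $\gamma$ of norm at most $K$ on edges, for some $K$. Viewed as a $1$-chain, $\ell_j$ is a boundary, so $\|\theta(\ell_j)\|=\|\gamma(\ell_j)\|\leq24K\rho_j$. On the other hand, only the $j$-th term of $\theta$ and only the geodesic part of $\ell_j$ contribute to $\theta(\ell_j)$. This geodesic extends at least $\rho_j$ to each side of $o_j$, and $b_j$ increases by one along each of its edges. Therefore
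$$\|\theta(\ell_j)\|=\sum_{|i|<\rho_j}(\rho_j-|i|)=\rho_j^2.$$
For large $j$, this is a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Coarse embeddings into hyperbolic groups}
The following extends \cite[Corollary 1.4]{PV24} and supplies its converse.

\begin{cor}\label{cor:hypsub}
Let $G$ be hyperbolic with $\cd_RG\leq n$, where $n\geq2$. Let $H$ be a group of type $FP_{n-1}(R)$ that coarsely embeds into $G$. Then $H$ is of type $FP_n(R)$ if and only if $\Hl{n}(H;V)=0$ for all normed $R$-modules $V$. When $R\subseteq\R$, this is also equivalent to $\Hl{n}(H;\R)=0$.
\end{cor}

\begin{proof}
Hyperbolic groups are of type $FP_{\infty}(R)$, and $\Hl{n}(G;V)=0$ by Theorem \ref{thm:hyp}. So surjectivity in Theorem \ref{thm:FP} means that $\Hl{n}(H;V)=0$.
\end{proof}

\noindent For example, Brady constructed a finitely presented subgroup $H$, not of type $FP_3(\Z)$, of a hyperbolic group of cohomological dimension three \cite{Bra99}. It satisfies $\Hl{3}(H;\R)\neq0$.

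\begin{proof}[Proof of Corollary \ref{cor:dim2}]
Combine the case $n=2$ of Corollary \ref{cor:hypsub} with the equivalence of (1) and (3) in Theorem \ref{thm:hyp}, applied to $H$.
\end{proof}

\subsection{Coherence}
A group is {\it homologically coherent over $\Q$} if all its finitely generated subgroups are of type $FP_2(\Q)$. In dimension two, Theorem \ref{thm:FP} turns this into an extension property of real cocycles.

\begin{cor}
Let $G$ be of type $FP_2(\Q)$ with $\cd_{\Q}G\leq2$. Then $G$ is homologically coherent over $\Q$ if and only if $\Hl{2}(G;\R)\to\Hl{2}(H;\R)$ is surjective for every finitely generated subgroup $H$.
\end{cor}

\subsection{Non-vanishing}
In \cite[Section 5]{PV24}, top-degree classes are detected by amenable Poincar\'e duality subgroups. For non-vanishing alone, density of the image is enough, and neither duality nor finiteness is needed.

\begin{cor}
Let $\cd_{\Q}G\leq n$. If an amenable group $A$ with $H_n(A;\Q)\neq0$ coarsely embeds into $G$, then $\Hl{n}(G;\R)\neq0$.
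\end{cor}

\begin{proof}
Take $R=\Q$. There are an $A$-invariant cocycle $\alpha:C_n(A)\to\R$ and a chain $c$ with $\alpha(c)=1$ which is a cycle modulo the action of $A$. So $\partial c=\sum_i(a_ic_i-c_i)$ for finitely many $a_i\in A$ and $c_i\in C_{n-1}(A)$. Being invariant, $\alpha$ is bounded-valued. Choose a scale $S$ with $c\in C_n^S(A)$.

If $\Hl{n}(G;\R)=0$, then by Theorem \ref{thm:main}\ref{main1} there is a bounded-valued $\gamma$ with $\alpha=\gamma\partial$ on $C_n^S(A)$. Hence
$$1=\alpha(ac)=\sum_i\big(\gamma(aa_ic_i)-\gamma(ac_i)\big)\qquad\text{for all }a\in A.$$
The functions $a\mapsto\gamma(ac_i)$ are bounded, and applying a right-invariant mean gives $1=0$.
\end{proof}

\section{Some questions}\label{sec:questions}

Theorems \ref{thm:FP} and \ref{thm:banach} settle the role of the finiteness hypothesis for real coefficients as well. The results of Section \ref{sec:lower}, in contrast, use coefficient modules with discrete norms, and we have not proved their analogues for normed real vector spaces.

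\begin{ques}
Let $G$ be of type $FP(\Q)$ and let $1\leq k<\cd_{\Q}G$. Is there a subset $Y\subseteq G$ for which the image of $\Hl{k}(G;\R)\to\Hl{k}(Y;\R)$ is not dense?
\end{ques}

\begin{ques}\label{q:gap}
Let $G$ be of type $FP_k(\Q)$, with $k\geq3$, and suppose that $\Hl{k}(G;V)=0$ for all normed real vector spaces $V$. Does the same hold in degree $k+1$?
\end{ques}

\noindent For $k=2$ the answer is yes, by Theorem \ref{thm:hyp}. With all normed abelian groups as coefficients it is yes in every positive degree, by Lemma \ref{lem:vanish}. Question \ref{q:gap} is closely related to \cite[Question 6.4]{PV24}, which we do not resolve.

\end{document}
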